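\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bra{\langle}
\def\ket{\rangle}
\def\ap{\alpha'}
\def\K{{\cal K}}
\def\B{{\cal B}}
\def\F{{\cal F}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip}

\title{EXACT FOUR-STRING AMPLITUDES\\ IN PLANE WAVE BACKGROUNDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree level scattering of closed bosonic strings in a Ricci flat plane wave of
arbitrary decaying profile is studied. The four-string amplitude is obtained
to all orders in the wave and in $\ap$, for generic longitudinal momenta, as
an integral over Lorentzian light-cone diagrams involving a Fredholm
determinant. The determinant is shown never to vanish, and the integral to
converge absolutely on wave packets, however strong the wave is. The amplitude
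has a finite limit for an impulsive wave, where the mass of the string
diverges. When two strings join ahead of the wave, the poles are simple and
lie at the flat space masses. When the exchanged state has no longitudinal
momentum, the pole of level $n$ is found to have order $n+1$.
\end{abstract}

\sect{1. Introduction}

Much more is known about the propagation of a string in curved space-time than
about its interactions there. Amplitudes can be computed exactly when the
background carries a current algebra. Otherwise one usually has to expand in
the curvature, as in the recent work on the Virasoro-Shapiro amplitude in
anti-de Sitter space \cite{alday}.

Gravitational plane waves are a natural place to go further. They solve the
string equations to all orders in $\ap$ \cite{amati,horo}, they contain
arbitrary functions of a null coordinate, and the light-cone action is
quadratic. The excitation of a single string by the wave is therefore
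described by a Bogoliubov transformation \cite{horo,vega}. This result has
been applied to high energy collisions and to strings near black holes
\cite{tidal}. The scattering of point particles in these metrics has also been
studied in detail \cite{adamo}.

The four-tachyon amplitude in a Ricci flat wave was considered by Jofre and
N\'u\~nez \cite{jn}. They took a profile of constant height $W_0$, gave two of
the tachyons zero longitudinal momentum, and worked to first order in
$\sqrt{W_0}$. They found simple poles at the flat space masses. Exact
four-point amplitudes were later obtained by D'Appollonio and Kiritsis
\cite{dk}, and in reference \cite{cfs}, for the Nappi-Witten wave \cite{nw}.
That wave is a group manifold, with constant profile and an antisymmetric
tensor field, and the solution rests on its current algebra. Light-cone string
field theory has been developed for the maximally supersymmetric wave, whose
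profile is also constant \cite{sv}. To our knowledge, no four-string amplitude
has been constructed exactly for a real Ricci flat wave of general profile.

The purpose of this paper is to construct it. That the transverse functional
integral is Gaussian is well known. The problem is to show that the resulting
expression exists. A general profile cannot be continued to imaginary time, so
the world sheet must be kept Lorentzian. A field on a Lorentzian surface which
splits has singularities running along the light rays from the interaction
point \cite{trousers}. In addition the wave is focusing, so the determinant
might vanish somewhere in moduli space. We prove an estimate which overcomes
both difficulties for waves of any strength.

In section 2 we collect what is needed about the free string and the cubic
vertex. The amplitude is derived in section 3, eqs.~(\ref{amp}) and
(\ref{exact}). In section 4 we prove that it converges, for any four string
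states, and that it has an impulsive limit. Its factorization is the subject
of section 5, where we also solve the kinematics of reference \cite{jn} to all
orders and find multiple poles. Section 6 contains the conclusions.

Lorentzian world sheets have been used in flat space to implement the
$i\epsilon$ prescription \cite{witten,em}. The contour deformations employed
there require an analytic integrand, which is not available here.

\sect{2. Strings in plane wave backgrounds}

This section fixes the notation and puts some standard facts in the form in
which they will be used. The metric is
\beq
ds^2=-2\,dU\,dV+dX\cdot dX+X\cdot W(U)X\,dU^2 ,
\eeq
where $X$ has 24 components and $W$ is a real symmetric matrix. The vacuum
equations require $\tr W=0$. We assume only that
\beq
\int dU\,(1+U^2)\,|W(U)|<\infty , \label{decay}
\eeq
with $|W|$ the operator norm, and we write $w=\int|W|\,dU$. The square and the
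$\cosh^{-2}$ profiles of reference \cite{jn} are both included.

We use $t=U$ as world sheet time. A string of longitudinal momentum $p>0$ is a
circle of length $2\pi\ell$, with $\ell=\ap p$, and its action is
\beq
S={\kappa\over2}\int dt\,d\sigma\left(\dot X^2-X'^2+X\cdot W(t)X\right),
\qquad \kappa={1\over2\pi\ap}. \label{action}
\eeq
Writing $X=x(t)+\phi(t,\sigma)$ with $\oint\phi\,d\sigma=0$, the centre of
mass and the oscillators decouple.

The centre of mass has the Hamiltonian $(k^2+m^2)/2p-{1\over2}p\,x\cdot Wx$,
where $m^2=-4/\ap$. In the interaction picture this is a quadratic Hamiltonian
with coefficients of order $(1+t^2)|W(t)|$. By (\ref{decay}), the evolution
operator in that picture stays in a compact subset of the metaplectic group
and has limits as $t\to\pm\infty$. It therefore takes a Schwartz function into
a bounded family of Schwartz functions \cite{folland}. The free kernel has
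modulus proportional to $|t|^{-12}$, so every Schwartz wave packet, prescribed
in the past or in the future, satisfies
\beq
\sup_x|\Psi(x,t)|\le C\,(1+|t|)^{-12}. \label{disp}
\eeq

For the oscillators we need complex solutions in the presence of a source.
With $\phi=\sum_{n\ne0}\phi_ne^{in\sigma/\ell}$ the equations are
\beq
\ddot\phi_n+\omega_n^2\phi_n=W\phi_n+J_n,\qquad\omega_n=|n|/\ell .
\label{modes}
\eeq
The positive and negative frequency amplitudes, and the size of a mode, are
defined by
\beq
a_n,\,b_n={\sqrt{|n|}\over2}\Big(\phi_n\pm{i\dot\phi_n\over\omega_n}\Big),
\qquad
e_n^2=|\phi_n|^2+{|\dot\phi_n|^2\over\omega_n^2}
={2\over|n|}\left(|a_n|^2+|b_n|^2\right).
\eeq
Equation (\ref{modes}) gives $|\dot e_n|\le(|W|e_n/2+|J_n|)/\omega_n$. Hence,
for any two times in either order,
\beq
e_n(t)\le e^{\ell w/2|n|}\Big(e_n(t')+{\ell\over|n|}\int|J_n|\,dt\Big).
\label{gron}
\eeq
We shall also use the flux
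\beq
Q=\sum_n\left(|a_n|^2-|b_n|^2\right)
=-{1\over2\pi}\,\im\oint\bar\phi\cdot\dot\phi\,d\sigma,
\qquad
\dot Q=-{1\over2\pi}\,\im\oint\bar\phi\cdot J\,d\sigma . \label{flux}
\eeq
The wave drops out of $\dot Q$ because $W$ is real and symmetric.

At a cubic vertex a long string is identified with two short ones, I and II,
which occupy fractions $\xi$ and $1-\xi$ of its length. Let
$y=x^{\rm I}-x^{\rm II}$ and let $\mu=\xi(1-\xi)p$ be the reduced longitudinal
momentum. We put $P=\pm\mu\dot y$, with the upper sign for joining and the
lower one for splitting. Let $h(\sigma)$ equal $1-\xi$ on the first arc and
$-\xi$ on the second. The overlap delta functional is the product of
$\delta(x-\xi x^{\rm I}-(1-\xi)x^{\rm II})$ and
$\delta[\phi-\phi^{\rm I}\oplus\phi^{\rm II}-yh]$, where $\oplus$ denotes
concatenation. Classical solutions obey
\beq
\phi=\phi^{\rm I}\oplus\phi^{\rm II}+y\,h,\qquad
\dot\phi=\dot\phi^{\rm I}\oplus\dot\phi^{\rm II}\pm{P\over\mu}\,h
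\label{overlap}
\eeq
on the two open arcs.

The amplitudes which travel towards the vertex are the $a_n$ of the earlier
strings and the $b_n$ of the later ones. The Neumann coefficients
\cite{mandel,gsw} give the remaining amplitudes, and $y$, as linear functions
of these and of $P$. When finitely many modes come in, the result is read from
a harmonic function on the Euclidean pair of pants. At the time of the vertex
$\phi$ is then continuous, and $\dot\phi$ has at worst inverse square root
singularities. Thus $\oint\bar X\cdot\dot X\,d\sigma$, summed over the
strings, is the same before and after. Separating the centres of mass, the
oscillator flux jumps by
\beq
Q_{\rm after}-Q_{\rm before}=\ap\,\im\bar P\cdot y . \label{jump}
\eeq
For $P=0$ this says that the Neumann matrix is an isometry. Consequently
(\ref{overlap}) and (\ref{jump}) extend by continuity to all square summable
amplitudes.

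\sect{3. Tachyon scattering}

We define the interacting theory, as is customary in plane waves \cite{sv}, by
the sum over light-cone diagrams, with the action (\ref{action}) and the
measure of flat space. Formally this is what the integral over $V$ produces in
the covariant functional integral \cite{amati,jn}.

Consider the process $1+2\to3+4$, with positive longitudinal momenta
satisfying
\beq
p_1+p_2=p_3+p_4,\qquad p_1\ne p_3,\qquad p_1\ne p_4 . \label{generic}
\eeq
The inequalities say that no channel has zero longitudinal momentum. The four
strings are tachyons with Schwartz wave packets $\Psi_j$. We omit the delta
function which conserves $p$.

There are three diagrams. Each has two vertices, at times $t_1<t_2$, and an
internal cylinder of circumference $2\pi\ell$ with a twist angle $\theta$. In
the direct diagram strings 1 and 2 join, and the internal string is the long
one at both vertices. In the two crossed diagrams an incoming string splits,
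and the internal string is a short one at both vertices.

To sum over the states of the internal string we insert $r^{N+\tilde N}$ just
after the first vertex, where $N$ and $\tilde N$ are the left and right
levels, and let $r\to1$ from below at the end. Across this insertion a
classical solution changes, forward in time, by
\beq
a_n\to r^{|n|}a_n,\qquad b_n\to r^{-|n|}b_n . \label{damp}
\eeq

The centres of mass communicate with the oscillators only through the
separations $y=(y_1,y_2)$ at the two vertices. The amplitude is therefore
\beq
{\cal A}_4=\sum_{\rm diagrams}\int_{t_1<t_2}dt_1\,dt_2\int_0^{2\pi}d\theta
\int d^{48}y\;\Phi(y;t_1,t_2)\,Z(y;t_1,t_2,\theta), \label{amp}
\eeq
where $Z$ is the functional integral over $\phi$, including the coupling
constants, and
\beq
\Phi=\int d^{24}x\,d^{24}x'\;\Theta_2(x')\,{\cal U}(x',t_2;x,t_1)\,
\Theta_1(x).
\eeq
Here ${\cal U}$ is the exact propagator of the centre of mass of the internal
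string, and $\Theta_v$ is the product of the two external wave functions at
vertex $v$. For instance, in the direct diagram
$\Theta_1=\Psi_1(x+(1-\xi)y_1,t_1)\,\Psi_2(x-\xi y_1,t_1)$. When 1 splits into
3 and the internal string,
$\Theta_1=\Psi_1(x+\xi y_1,t_1)\,\bar\Psi_3(x+y_1,t_1)$.

Since ${\cal U}$ is unitary, $|\Phi|$ is at most the product of the $L^2$
norms of $\Theta_1$ and $\Theta_2$. Applying (\ref{disp}) to one wave function
at each vertex we get
\beq
|\Phi|\le C\,(1+|t_1|)^{-12}(1+|t_2|)^{-12}. \label{Phi}
\eeq

The oscillator factor is best computed at fixed momenta,
$\tilde Z(P)=\int d^{48}y\,e^{iP\cdot y}Z(y)$ with $P=(P_1,P_2)$. We first
recall its value $\tilde Z_0$ in flat space \cite{mandel,gsw,gw}. The internal
propagator is $q^N\tilde q^{\tilde N}$, with
\beq
q=r\,e^{-i(t_2-t_1)/\ell+i\theta},\qquad
\tilde q=r\,e^{-i(t_2-t_1)/\ell-i\theta}.
\eeq
Euclidean diagrams correspond to $\tilde q=\bar q$. For eqs.~(\ref{map}) to
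(\ref{KN}) we relabel the strings so that 1 and 2 meet at the first vertex,
and treat all momenta as incoming. A Euclidean diagram is the image of the
sphere under the Mandelstam map
\beq
\rho(\zeta)=\alpha_1\ln\zeta+\alpha_2\ln(\zeta-z)+\alpha_3\ln(\zeta-1),
\qquad\alpha_j=\pm\ell_j,\quad\sum_{j=1}^4\alpha_j=0 . \label{map}
\eeq
The propagator $G$ and the mean value $\phi_P$ of the oscillator field are the
non-zero modes, on each cylinder, of
\beq
-{\ap\over2}\ln|\zeta-\zeta'|^2\qquad{\rm and}\qquad
-{i\ap\over2}\sum_{j=1}^3k_j^\perp\ln|\zeta-z_j|^2 ,
\eeq
where $(z_1,z_2,z_3)=(0,z,1)$. Their Fourier components are elementary
exponentials of the times, multiplied by Neumann coefficients which are
holomorphic in $q$ or in $\tilde q$ in the unit disc. This defines them on the
Lorentzian diagram.

The three diagrams cover the moduli space once. In each of them $z(q)$ is
univalent in $|q|<1$, vanishes at $q=0$, and avoids neighbourhoods of $1$ and
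$\infty$, which belong to the other two diagrams. Finally,
$\tilde Z_0=D_0\exp(-{1\over2}P\cdot\B_0P)$ is a holomorphic function of $q$
times a holomorphic function of $\tilde q$. When $P$ comes from real,
conserved, on-shell momenta $k_j$, it is the Koba-Nielsen integrand,
\beq
\tilde Z_0={\cal N}\,f(q)\,\overline{f(\bar{\tilde q})},\qquad
f(q)=z'(q)\Big({z\over q}\Big)^{\ap k_1\cdot k_2/2}(1-z)^{\ap k_2\cdot k_3/2},
\label{KN}
\eeq
with ${\cal N}$ independent of the moduli. For $W=0$ the integrals in
(\ref{amp}) turn $f=\sum f_nq^n$ into a multiple of
$\sum_n|f_n|^2/((k_1+k_2)^2+M_n^2-i0)$, where
\beq
M_n^2={4\over\ap}(n-1).
\eeq
This is the expansion of the Virasoro-Shapiro integral over the image of the
disc, so the three diagrams add up to the usual amplitude.

We now switch on the wave. This inserts
$\exp({i\kappa\over2}\int\phi\cdot W\phi)$ in a Gaussian integral with mean
$\phi_P$ and covariance $G$. Let
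\beq
\K=i\kappa\,GW ,
\eeq
acting on the functions on the diagram which have no zero mode and are square
integrable with the measure $|W(t)|\,dt\,d\sigma$. By Wick's theorem, closed
chains of contractions contribute $\sum_j\tr\K^j/2j$ to the logarithm of the
integral, and open chains form a geometric series. The term $j=1$ would be
logarithmically divergent, but it is proportional to $\tr W$ and is absent.
This is the only place where the field equations enter. We obtain
\beq
\tilde Z(P)=\tilde Z_0(P)\;{\det}_2(1-\K)^{-1/2}
\exp\Big[{i\kappa\over2}\int dt\,d\sigma\;
\phi_P\cdot W\,(1-\K)^{-1}\phi_P\Big]
\equiv D\,e^{-{1\over2}P\cdot\B P}. \label{exact}
\eeq
Here ${\det}_2$ is the Fredholm determinant with the first trace removed
\cite{simon}. The square root is fixed by continuity along $\lambda W$,
$0\le\lambda\le1$, through
\beq
\ln{\det}_2(1-\K)=-\int_0^1d\lambda\,\lambda\;
\tr\!\left[\K^2(1-\lambda\K)^{-1}\right]. \label{logdet}
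\eeq

Equations (\ref{amp}) and (\ref{exact}) give the amplitude with no expansion
in $W$ or in $\ap$. It remains to show that they make sense.

\sect{4. Convergence of the amplitude}

We say that $\phi$ is an admissible solution, with source $J$ and complex
momenta $P$, if it solves (\ref{modes}) on the five cylinders with square
summable amplitudes, obeys the vertex relations and (\ref{damp}), and
satisfies the Feynman conditions
\beq
a_n\to0\quad(t\to-\infty),\qquad b_n\to0\quad(t\to+\infty).
\eeq
For $W=0$ and $r<1$ there is exactly one, because the reflections between the
two vertices form a geometric series of ratio at most $r^2$. It is
$\phi=i\kappa GJ+\phi_P$.

We measure solutions and sources by
\beq
[\phi]^2=\sum|n|^{2/3}e_n^2,\qquad
\|J\|=\int dt\,\Big(\sum|n|^{-2/3}|J_n|^2\Big)^{1/2},
\eeq
where the sums run over the modes of all the strings present at time $t$.
These are Sobolev norms of order $\pm1/3$. The exponent is below $1/2$, so
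that a step function has finite norm and cutting or concatenating arcs is a
bounded operation \cite{lions}. It is above $1/4$, which will make $\K$ a
Hilbert-Schmidt operator. We also define
\beq
\F=\sum_{\rm in}|b_n(-\infty)|^2+\sum_{\rm out}|a_n(+\infty)|^2,\qquad
E=\F^{1/2}+\|J\|.
\eeq

The main step is to show that for some $r_0<1$ every admissible solution with
$r_0\le r<1$ satisfies
\beq
\sup_t\,[\phi]+|y|+|P|\le C\,E . \label{obs}
\eeq
In words, what reaches infinity controls everything inside the diagram. Here
and below, $r_0$ and the constants in the oscillator estimates depend only on
$\ap$, the $p_j$ and an upper bound for $w$. They do not depend on $t_1$,
$t_2$, $\theta$ or $r$.

On the external cylinders $\sum|n|e_n^2$ tends to at most $2\F$ at infinity,
so (\ref{gron}) gives $[\phi]\le CE$ there at once. To reach the internal
cylinder, write $\dot\phi=\partial_\sigma\chi$ on each string, with
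$\oint\chi\,d\sigma=0$. Then $e_n^2=|\phi_n|^2+|\chi_n|^2$. Integrating the
second equation of (\ref{overlap}) on each arc,
\beq
\phi=\phi^{\rm I}\oplus\phi^{\rm II}+y\,h,\qquad
\chi=\chi^{\rm I}\oplus\chi^{\rm II}+c\,h\pm{P\over\mu}\,
\partial_\sigma^{-1}h , \label{weak}
\eeq
where $\partial_\sigma^{-1}h$ is the primitive with zero mean. The constant of
integration $c$ allows for delta functions in $\dot\phi$ at the interaction
point. We do not need to know its value in advance.

In a crossed diagram, at either vertex, the long string and one short string,
say I, are external. On the first arc, $h$ is a non-zero constant and
$\partial_\sigma^{-1}h$ is linear with non-zero slope. Restricting
(\ref{weak}) to this arc gives $|y|+|c|+|P|\le CE$. Restricting it to the
second arc then gives $[\phi]\le CE$ at that end of the internal string.
Starting from the second vertex, (\ref{gron}) extends the bound over the
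internal cylinder. This proves (\ref{obs}) for the crossed diagrams.

In the direct diagram one vertex is not enough, since $y$, $c$ and $P$ create
steps and kinks on the long string without exciting the short ones. However,
these singularities must be absorbed at the other vertex, and we show that
this is impossible unless the two vertices divide the string in the same
ratio. We denote quantities at the second vertex by a prime, so that
$\xi=p_1/(p_1+p_2)$ and $\xi'=p_3/(p_1+p_2)$. For $n\ge1$ put
\beq
S_n=|\sin\pi n\xi|,\qquad
\eta_n=\Big(y,\;c+{d\over n}\Big),\qquad d=\mp{i\ell P\over\mu},
\eeq
and define $S'_n$ and $\eta'_n$ in the same way. The Fourier coefficients of
$h$ have modulus $S_n/\pi n$, whatever the twist. Therefore (\ref{weak}) gives
\beq
\big|\,\pi n\,e_n(t_1)-S_n|\eta_n|\,\big|\le CnE,\qquad
\big|\,\pi n\,e_n(t_2)-S'_n|\eta'_n|\,\big|\le CnE .
\eeq
By (\ref{gron}) and (\ref{damp}), each of $e_n(t_1)$ and $e_n(t_2)$ is at most
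$\Lambda_n=e^{\ell w/2n}r^{-n}$ times the sum of the other one and $CE$. Hence
\beq
\big|\,S_n|\eta_n|-S'_n|\eta'_n|\,\big|\le
(\Lambda_n-1)\left(|\eta_n|+|\eta'_n|\right)+Cn\Lambda_nE . \label{match}
\eeq

Now observe that
\beq
S_1S'_2-S_2S'_1=2S_1S'_1\left(|\cos\pi\xi'|-|\cos\pi\xi|\right)\ne0 ,
\label{det}
\eeq
because (\ref{generic}) excludes $\xi'=\xi$ and $\xi'=1-\xi$. By Dirichlet's
approximation theorem there are arbitrarily large integers $M$ for which
$M\xi$ and $M\xi'$ are as close to integers as we wish. We can thus arrange
that, for both $L=M$ and $L=2M$, the $2\times2$ matrix with rows
$(S_{L+j},-S'_{L+j})$, $j=1,2$, has a determinant of modulus at least half
that of (\ref{det}). Its inverse is then bounded independently of $M$. Let
\beq
Y=|\eta_M|+|\eta_{2M}|+|\eta'_M|+|\eta'_{2M}| .
\eeq
Since $|d|/M=2|\eta_M-\eta_{2M}|\le2Y$, we have
$|\eta_{L+j}-\eta_L|\le4Y/M$, and likewise for $\eta'$. We use (\ref{match})
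at $n=L+1$ and $n=L+2$, replace $\eta_n,\eta'_n$ by $\eta_L,\eta'_L$, and
invert the matrix. Adding the two values of $L$,
\beq
Y\le C_0\Big(e^{\ell w/2M}r^{-2M-2}-1+{1\over M}\Big)Y+C_ME ,
\eeq
where $C_0$ depends only on $\xi$ and $\xi'$. Choose first $M$ large, and then
$r_0$ close to 1, so that the coefficient of $Y$ on the right is less than
$1/2$. Then $Y\le CE$, which bounds $y$, $c$ and $P$ at both vertices.
Equations (\ref{weak}) and (\ref{gron}) now bound $[\phi]$ on the internal
cylinder. This completes the proof of (\ref{obs}).

We combine this with the balance of flux, as in the usual uniqueness argument
of scattering theory. The total change of $Q$ from $t=-\infty$ to $t=+\infty$
is $\F$, and the insertion (\ref{damp}) can only decrease $Q$. From
(\ref{flux}) and (\ref{jump}),
\beq
\F\le\ap\,\im\bar P\cdot y+C\,\|J\|\,\sup_t\,[\phi] .
\eeq
Substituting in (\ref{obs}) we find the two inequalities
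\begin{eqnarray}
\sup_t\,[\phi]+|y|&\le&C\left(|P|+\|J\|\right), \label{upper}\\
|P|^2&\le&C\,\im\bar P\cdot y\qquad{\rm if}\ J=0 . \label{lower}
\end{eqnarray}
They hold with the same constants for all the profiles $\lambda W$,
$0\le\lambda\le1$.

Let us apply them to the determinant. At $\lambda=0$ and $P=0$,
eq.~(\ref{upper}) says that
\beq
G(t,t')=\Gamma\,G'(t,t')\,\Gamma,\qquad\Gamma={\rm diag}\,(|n|^{-1/3}),
\qquad\|G'(t,t')\|\le C . \label{HS}
\eeq
Since $\tr\Gamma^4<\infty$, the Hilbert-Schmidt norm of $G(t,t')$ is uniformly
bounded, and that of $\K$ is at most $Cw$. Thus ${\det}_2$ is defined.

Suppose that $(1-\lambda\K)\phi=0$. Then $\phi=i\kappa G(\lambda W\phi)$ is an
admissible solution for the profile $\lambda W$ with $J=0$ and $P=0$, and it
vanishes by (\ref{upper}). By the Fredholm alternative $1-\lambda\K$ is
invertible, so the determinant has no zeros. The full propagator
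$G_\lambda=(1-\lambda\K)^{-1}G$ produces admissible solutions, and therefore
also satisfies (\ref{HS}). Thus
$\K(1-\lambda\K)^{-1}=i\kappa G_\lambda W$ has uniformly bounded
Hilbert-Schmidt norm, and (\ref{logdet}) gives
\beq
\|(1-\lambda\K)^{-1}\|\le C,\qquad|\ln{\det}_2(1-\K)|\le C . \label{detb}
\eeq

Next we treat the exponent. The mean field $(1-\K)^{-1}\phi_P$ is the
admissible solution with $J=0$, and its separations are the mean values
$y=-i\partial_P\ln\tilde Z=i\B P$. So (\ref{upper}) and (\ref{lower}) say that
the symmetric matrix $\B$ satisfies
\beq
\|\B\|\le C,\qquad\re\B\ge1/C .
\eeq
It follows that $Z(y)$ is a Gaussian which decays uniformly in the moduli:
\beq
|Z(y)|\le C\,|D_0|\,e^{-|y|^2/C}. \label{Zb}
\eeq

Only the flat factor $D_0$ is left. Fix one real on-shell configuration in
(\ref{KN}). The matrix $\B_0$ is bounded, as we have just seen. The functions
$|z/q|$ and $|1-z|$ are bounded above and below, because $z(q)$ is univalent,
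bounded and stays away from 1. Therefore
\beq
|D_0|\le C\,z^*(\arg q)\,z^*(-\arg\tilde q),\qquad
z^*(\vartheta)=\sup_{r<1}|z'(re^{i\vartheta})| . \label{Db}
\eeq

We claim that $z^*$ is integrable. Let $T(z)$ be the difference between the
two critical values of (\ref{map}), so that $|\re T|=-\ell\ln|q|$.
Differentiation gives
\beq
{dT\over dz}=\pm{\sqrt{\Delta(z)}\over z(1-z)},\qquad
\Delta=\left[(\alpha_1+\alpha_3)z+\alpha_1+\alpha_2\right]^2
+4\alpha_1\alpha_4\,z .
\eeq
The discriminant of $\Delta$ is $16\alpha_1\alpha_2\alpha_3\alpha_4\ne0$, so
its zeros are simple. Near any point other than $0,1,\infty$, the function $T$
is then either a local coordinate, or a constant plus the $3/2$ power of one.
In both cases the level curves of $|\re T|$ have uniformly bounded length near
that point. The images of the circles $|q|=r\ge1/2$ lie on such curves, inside
a fixed compact set, and so have bounded length. This means that $z'$ belongs
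to the Hardy space $H^1$. Hence $z^*$ is integrable, by the Hardy-Littlewood
maximal theorem, and $z'$ has radial limits almost everywhere \cite{duren}.

The integral of (\ref{Db}) over $\theta$ is thus a periodic function of
$t_2-t_1$ which is integrable over a period. Together with (\ref{Phi}) and
(\ref{Zb}), this bounds the integrand of (\ref{amp}) by an integrable function
independent of $r$.

We can now remove the regulator. The Neumann coefficients of the flat diagram
are bounded in the disc, by (\ref{upper}) at $W=0$. Indeed a source can be
chosen to send a single mode towards one vertex, and by periodicity in
$t_2-t_1$ the internal cylinder may be taken long enough to carry it. By
Fatou's theorem these coefficients have radial limits almost everywhere. So,
for almost all moduli, $D_0$, $\B_0$ and every Fourier component of $G$ and
$\phi_P$ converge as $r\to1$. The factors $\Gamma$ in (\ref{HS}) make the high
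modes uniformly small. Hence $\K$ converges in Hilbert-Schmidt norm, and
similarly $\phi_P$ converges in norm. By (\ref{detb}) the expression
(\ref{exact}) converges too, and dominated convergence applies to (\ref{amp}).

Excited external states require no new argument. They are produced by finitely
many mode operators at the far ends of the external cylinders. By Wick's
theorem these multiply (\ref{exact}) by a polynomial in $P$, whose
coefficients are bounded by (\ref{upper}). The bound (\ref{Zb}) persists. We
have arrived at the main result:

\medskip
{\it For every real traceless profile satisfying (\ref{decay}), all
longitudinal momenta satisfying (\ref{generic}), and any four closed string
states with Schwartz wave packets, the tree amplitude exists as $r\to1$. It is
given by (\ref{amp}) and (\ref{exact}) at $r=1$, with the Wick polynomial
inserted for excited states. The determinant is bounded above and away from
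zero uniformly in the moduli, and the integral converges absolutely.}
\medskip

An interesting case is the impulsive limit
$W_\varepsilon(t)=\varepsilon^{-1}W(t/\varepsilon)\to A\,\delta(t)$, with
$A=\int W\,dt$. The Bogoliubov coefficients of the limiting wave have size
$\ell A/2n$. The expectation value of the squared mass of the outgoing string
then diverges like $\sum1/n$, and such waves are regarded as singular in the
sense of string theory \cite{horo,vega,jn}.

Our bounds, however, are uniform for $\varepsilon\le1$, since $w$ does not
change and the integral (\ref{decay}) does not grow. Fix moduli with
$t_1,t_2\ne0$ and set $t=\varepsilon\tau$ in $\K$. The region of large
$|\tau|$ contributes a uniformly small Hilbert-Schmidt norm. For bounded
$\tau,\tau'$ the kernel $G(\varepsilon\tau,\varepsilon\tau')$ tends to
$G(0,0)$ component by component, and hence in Hilbert-Schmidt norm. The same
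holds for $\phi_P$ in its norm. Thus $Z$ tends to (\ref{exact}) with
$W=A\delta(t)$. The factor $\Phi$ converges as well, because the centre of
mass evolution tends to free motion interrupted by the phase
$\exp({i\over2}p\,x\cdot Ax)$. By dominated convergence,
{\it the four-string amplitude has a finite impulsive limit, which depends on
the profile only through $A$.}

\sect{5. Factorization and string spectrum}

We first consider the degeneration in which the two incoming tachyons collide
on the world sheet. This is the region $t_1\to-\infty$ of the direct diagram.
Suppose that $W=0$ for $t<0$. Give the incoming pair a sharp relative momentum
$P_1$, and a wave packet $\Psi$ for its centre of mass. With $p=p_1+p_2$, its
invariant mass is $s=p\,(P_1^2+m^2)/\mu$.

For $t_1<t_*=\min(0,t_2)$ the strings join in flat space. Then
\beq
\Phi=e^{iP_1\cdot y_1}\,e^{-i(s-m^2)t_1/2p}\,\Phi_3,\qquad
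\Phi_3=\int d^{24}x\;\Theta_2(x)\,\Psi(x,t_2),
\eeq
and $|\Phi_3|\le C(1+|t_2|)^{-12}$. The oscillator factor depends on $t_1$
only through the free propagation of the internal string, and the twist
integral imposes $N=\tilde N=n$. Hence it has the Fourier series
\beq
\int d\theta\int d^{24}y_1\,e^{iP_1\cdot y_1}Z
=\sum_{n\ge0}e^{2int_1/\ell}\,Z_n(P_1,y_2,t_2). \label{fourier}
\eeq
Here $Z_n$ describes the state of level $n$ produced by the flat vertex,
propagated through the wave and split at time $t_2$. By (\ref{Zb}) and
(\ref{Db}) the integrals
\beq
{\cal A}_3^{(n)}=\int dt_2\int d^{24}y_2\;\Phi_3\,Z_n
\eeq
converge absolutely. They are the exact three-string amplitudes in the wave,
contracted with the flat coupling of level $n$ to the two tachyons.

The function (\ref{fourier}) has period $\pi\ell$ in $t_1$. The integral over
$t_1<t_*$ is therefore a geometric series. Its sum is
$[1-e^{i\pi\ap(s-m^2+i0)/2}]^{-1}$ times the integral over a single period,
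and our bounds show that the latter is a differentiable function of $P_1$. At
a zero of the denominator it reduces to one Fourier coefficient of
(\ref{fourier}), which vanishes if $n<0$. The only singularities of this part
of the amplitude are then
\beq
{\cal A}_4\;\simeq\;{2ip\;{\cal A}_3^{(n)}\over s-M_n^2+i0},\qquad
n=0,1,2,\dots \label{poles}
\eeq
The residue at $n=1$ is the amplitude for the massless state with polarization
$P_1^aP_1^b$ to split into two tachyons in the wave. Thus, in this channel,
the flat spectrum found in reference \cite{jn} holds to all orders. Notice
that the argument requires the wave to be switched off at early times.

We now turn to the kinematics of reference \cite{jn}, which lies outside
(\ref{generic}). Two of the tachyons, 2 and 3, have no longitudinal momentum.
Their wave functions are $f_j(U)e^{ik_j\cdot X}$, with transverse momenta
$k_j^2=4/\ap$. These solve the Klein-Gordon equation in the wave for any
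$f_j$. The world sheet is a single cylinder, on which they act through the
vertex operators $\int dt\,d\sigma\,f_j(t):\!e^{ik_j\cdot X}\!:$.

We take $W$ smooth and of compact support, and Gaussian packets for tachyons 1
and 4. We take $f_2$ and $f_3$ smooth and supported in a common interval
shorter than $\pi\ell$. The field $X$ is then Gaussian, with Feynman
propagator ${\cal G}=\sum_{n}{\cal G}_n(t,t')e^{in\sigma/\ell}$. For $t>t'$,
\beq
{\cal G}_n=-{i\over p}\,F_n^+(t)
\left(F_n^{-T}\dot F_n^+-\dot F_n^{-T}F_n^+\right)^{-1}F_n^-(t')^T .
\eeq
For $n\ne0$, $F_n^\pm$ are the matrix solutions of the homogeneous equation
(\ref{modes}) which equal $e^{\mp i\omega_nt}$ as $t\to\pm\infty$. For $n=0$
they are fixed by the packets. The Wronskian is invertible because the two
families carry fluxes of opposite sign. Let ${\cal V}_k(t)$ be the normalized
in-out expectation value of $:\!e^{ik\cdot X}\!:$. It is the exponential of a
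quadratic polynomial in $k$, with smooth coefficients. Up to a factor
independent of $k_2$ and $k_3$, the exact amplitude is
\beq
{\cal A}_4^{0}=\int dt\,dt'\int_{-\pi\ell}^{\pi\ell}d\sigma\;
f_2(t)f_3(t')\,{\cal V}_{k_2}(t)\,{\cal V}_{k_3}(t')\,
e^{-k_2\cdot{\cal G}(t,t',\sigma)k_3}. \label{A0}
\eeq

Its poles are determined by the singularity of ${\cal G}$. The two-point
function of the incoming vacuum has the Hadamard form at early times, and this
form is preserved by the evolution \cite{hadamard}. The propagator ${\cal G}$
differs from its time ordered version by a smooth function, because the
Bogoliubov coefficients of a smooth profile decrease faster than any power of
$n$. Therefore, in the region of integration,
\beq
{\cal G}=-{\ap\over2}\,(1-\nu R)\ln\nu+{\rm smooth},\qquad
\nu=\sigma^2-(t-t')^2+i0 ,
\eeq
with $R$ a smooth matrix. Normal ordering subtracts $-{\ap\over2}\ln\nu$. The
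coefficient of the logarithm must be annihilated by
$\partial_t^2-\partial_\sigma^2-W$ at coincident points, and this gives
$R=W(t)/4$ there.

With $\gamma=\ap k_2\cdot k_3/2$, the last factor in (\ref{A0}) is a smooth
function, entire in the momenta, multiplied by
\beq
\nu^\gamma\,e^{-\beta\,\nu\ln\nu}
=\sum_{j\ge0}{(-\beta)^j\over j!}\,
{\partial^j\over\partial\gamma^j}\,\nu^{\gamma+j},\qquad
\beta={\ap\over2}\,k_2\cdot R\,k_3 , \label{series}
\eeq
where the derivatives act only on the power of $\nu$. The integral converges
for $\re\gamma>0$. If the terms with $j<j_0$ are subtracted, the remainder is
bounded for $\re\gamma>-j_0$ and gives a holomorphic contribution there.

The distribution $\nu^\lambda$ is meromorphic in $\lambda$, with simple poles
at $\lambda=-1,-2,\dots$, and its residue at $\lambda=-1$ is
$-i\pi\,\delta(t-t')\delta(\sigma)$ \cite{gs}. So (\ref{A0}) continues to a
meromorphic function of the momenta, with poles only at $\gamma=-n-1$. At such
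a point the term $j$ of (\ref{series}) is regular if $j>n$, and has a pole of
order at most $j+1$ if $j\le n$. The leading singularity comes from $j=n$
alone.

Let $K=k_2+k_3$, so that $\gamma+n+1=\ap(K^2+M_n^2)/4$. At coincident points
the smooth factors combine into ${\cal V}_K$, and
$\beta=\ap k_2\cdot Wk_3/8$. We find
\beq
{\cal A}_4^{0}=-{4\pi i\over\ap}\,{1\over(K^2+M_n^2)^{n+1}}
\int dt\;f_2f_3\,\Big({k_2\cdot W(t)\,k_3\over2}\Big)^{n}\,{\cal V}_K(t)
+O\big((K^2+M_n^2)^{-n}\big). \label{multi}
\eeq
Since ${\cal V}_K$ never vanishes, the coefficient is non-zero for generic
$f_2$ and $f_3$ whenever $k_2\cdot Wk_3$ does not vanish identically on their
interval. Thus {\it in the channel with no longitudinal momentum the poles lie
at the flat space masses, but the pole of level $n$ has order $n+1$.}

The tachyon pole stays simple, while the massless pole becomes double. The
leading coefficient at level $n$ is of order $W^n$, so these multiple poles
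cannot be seen at first order in $\sqrt{W_0}$. They come from the logarithms
in (\ref{series}). Logarithmic operators in string amplitudes were discussed
in reference \cite{kogan}, and their appearance in certain pp-wave conformal
field theories in reference \cite{bakas}.

\sect{6. Conclusions}

We have constructed the tree level four-string amplitude in a Ricci flat plane
wave, exactly in the wave and in $\ap$. Neither analyticity nor smallness of
the profile was required, and all four strings cross the wave. The result
rests on the estimate (\ref{obs}). Conservation of flux controls the strings
at infinity, and the mismatch between the two vertices controls the internal
string.

The amplitude remains finite for an impulsive wave. The divergence of the mass
operator in that background therefore does not obstruct tree level scattering
between states of fixed level.

The factorization depends on the channel. Strings which join ahead of the wave
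give the simple poles (\ref{poles}), whose residues are exact three-string
amplitudes. A state exchanged with no longitudinal momentum stays inside the
wave and gives the multiple poles (\ref{multi}). In both cases the masses are
those of flat space, but only in the first does the amplitude factorize as it
does there.

We have worked with the light-cone definition of the bosonic theory and have
not given an independent covariant derivation. The points $p_1=p_3$ and
$p_1=p_4$, where (\ref{det}) vanishes, are not covered, nor are waves which
never switch off. We have not analyzed the singularities of the crossed
diagrams for sharp transverse momenta. It would be worthwhile to extend the
estimate to more external strings and to the superstring.

\end{document}
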